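\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\bf\large The low-energy spectral shift of a planar obstacle by finite-rank approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
We give a short proof of McGillivray's low-energy expansion of the spectral shift function for the Dirichlet Laplacian outside an arbitrary nonpolar compact set $K\subset\R^2$. The Dirichlet condition is replaced by finitely many linear constraints, the first of which is given by the equilibrium measure of $K$. The spectral shift then becomes the argument of a finite determinant, and we estimate this uniformly in the number of constraints. No scattering theory and no expansion of the Dirichlet resolvent is needed. We obtain every coefficient in closed form and deduce the large-time expansion of the expected area of the pinned Wiener sausage.
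\end{abstract}

\section{Introduction}

\noindent Let $K\subset\R^2$ be compact and nonpolar, and put $Y:=\R^2\setminus K$. Write $H$ for the non-negative Laplacian in $\Hs:=L^2(\R^2)$, $H_Y$ for the non-negative Dirichlet Laplacian in $L^2(Y)$, and $J:L^2(Y)\to\Hs$ for extension by zero. The spectral shift function $\xi$ of the pair $\{H_Y,H\}$ belongs to $L^1((0,\infty);e^{-\lambda}d\lambda)$, and its defining trace formula includes the case
\begin{equation}\label{heat}
\Tr[\,e^{-tH}-Je^{-tH_Y}J^*\,]=t\int_0^\infty e^{-t\lambda}\xi(\lambda)\,d\lambda\qquad(t\geq2).
\end{equation}
By the uniqueness of Laplace transforms, these two properties determine $\xi$ almost everywhere. We use nothing else about $\xi$.

Let $R(K)$ be the Robin constant of $K$ for the kernel $k(x):=(1/2\pi)\log(1/|x|)$, let $\gamma$ be Euler's constant, and set
\[
C(K):=-4\pi R(K),\qquad \kappa:=C(K)-\log4+2\gamma .
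\]

\begin{theorem}\label{thm_xi}
Let $K$ be a nonpolar compact subset of $\R^2$. There are constants $c,\delta>0$ such that
\begin{equation}\label{arctan}
\left|\,\xi(\lambda)-\frac1\pi\arctan\frac{\pi}{-\log\lambda-\kappa}\,\right|\leq c\,\lambda
\qquad\text{for a.e. }\lambda\in(0,\delta).
\end{equation}
Consequently, for each $l\in\mathbb{N}$,
\[
\xi(\lambda)=\sum_{j=1}^{l}\xi_0^{-j}(-\log\lambda)^{-j}+O((-\log\lambda)^{-l-1})
\quad\text{as }\lambda\downarrow0,
\qquad
\xi_0^{-j}=\frac{\im(\kappa+i\pi)^j}{\pi j}.
\]
In particular,
\begin{itemize}
\item[{\it (i)}] $\xi_0^{-1}=1$;
\item[{\it (ii)}] $\xi_0^{-2}=C(K)-\log4+2\gamma$;
\item[{\it (iii)}] $\xi_0^{-3}=(C(K)-\log4+2\gamma)^2-\frac{\pi^2}{3}$.
\end{itemize}
\end{theorem}

\noindent The expansion refers to any version of $\xi$ that satisfies (\ref{arctan}) at every point of $(0,\delta)$. Such a version is obtained by changing $\xi$ on a null set. Every version that is continuous on $(0,\delta)$ qualifies automatically, so the piecewise analytic version used in \cite{McG} qualifies once $\delta$ is small.

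The leading term is due to Hassell and Zelditch \cite{HZ}. The full expansion, with {\it (i)}--{\it (iii)}, is the main theorem of McGillivray \cite{McG}, who obtains it by expanding the scattering matrix in weighted spaces. The closest earlier work, and the simplest earlier proof known to us, is that of Christiansen and Datchev \cite{CD}. They state (\ref{arctan}) for every nonpolar $K$ with the slightly larger remainder $O(\lambda|\log\lambda|)$, and they note that for smooth obstacles the arctangent is implicit in Strohmaier and Waters \cite{SW}. Their argument first develops the Dirichlet resolvent in a series by means of Vodev's identity. It then passes to the scattering matrix by the Petkov--Zworski formula and to $\xi$ by the Birman--Kre\u{\i}n formula. That route also gives complete series for the resolvent and the scattering matrix, which we do not obtain. Our purpose is to show that Theorem \ref{thm_xi} needs none of these steps.

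\medskip

The theorem has a probabilistic consequence. Let $\omega$ be the Brownian bridge from $0$ to $0$ in time $t$, with generator $\Delta$. Let $\gamma(t)$ be the expected area of the pinned Wiener sausage $\bigcup_{0\leq s\leq t}(\omega(s)+K)$. Ramanujan's function is
\[
N(x):=\int_0^\infty\frac{e^{-xu}}{\pi^2+(\log u)^2}\,\frac{du}{u}\qquad(x>0).
\]

\begin{theorem}\label{thm_gamma}
Let $K$ be a nonpolar compact subset of $\R^2$. Then $\gamma(t)=4\pi t\,N(e^{-\kappa}t)+O(1)$ as $t\to\infty$. There are real numbers $\gamma_0^{-j}$ such that, for each $l\in\mathbb{N}$,
\[
\gamma(t)=\sum_{j=1}^{l}\gamma_0^{-j}\,t(\log t)^{-j}+O(t(\log t)^{-l-1}).
\]
In particular,
\begin{itemize}
\item[{\it (i)}] $\gamma_0^{-1}=4\pi$;
\item[{\it (ii)}] $\gamma_0^{-2}=4\pi\{C(K)+\gamma-\log4\}$;
\item[{\it (iii)}] $\gamma_0^{-3}=4\pi\{(C(K)+\gamma-\log4)^2-\frac{\pi^2}{6}\}$.
\end{itemize}
\end{theorem}

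\noindent These three terms were conjectured by van den Berg and Bolthausen \cite{BB}, and the expansion was proved in \cite{McG}. The form involving $N$ was found for discs by Uchiyama \cite{U}, who suggested that it holds for general $K$.

\medskip

The idea of the proof is as follows. A function satisfies the Dirichlet condition when it is annihilated by every finite-energy distribution supported in $K$. If only finitely many of these constraints are imposed, the spectral shift is the argument of the determinant of a finite matrix. At low energy this matrix is close to
\[
\mathrm{diag}(-\log\lambda-\kappa+i\pi,\,1,\dots,1),
\]
where the first entry belongs to the equilibrium measure. The real part of the matrix has to be controlled only in operator norm. The imaginary part is non-negative, and Bessel's inequality controls its trace. Neither bound depends on the size of the matrix.

Several ingredients are borrowed. Imposing constraints finitely many at a time is Weinstein's method of intermediate problems \cite{WS}. Determinant formulae for the spectral shift in terms of the free resolvent restricted to the obstacle appear in Eckmann and Pillet \cite{EP} for piecewise smooth boundaries, and their abstract finite-rank form is in \cite{BMN}. Formula (\ref{sum_arctan}) below is an elementary case of the type of representation found by Pushnitski; see \cite{P} and the references there. We prove what we need of all this. The results we quote are Kre\u{\i}n's theorem and textbook facts about potentials and Brownian motion.

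Section 2 reduces the problem to finite matrices, and Section 3 describes their entries at low energy. Section 4 proves (\ref{arctan}). The coefficients are computed in Section 5, and Theorem \ref{thm_gamma} is proved in Section 6. The letter $c$ denotes positive constants that depend only on $K$ and may change from line to line.

\section{The trace formula and finite-rank constraints}

\noindent{\em Kre\u{\i}n's theorem.} We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Let $B_0,B_1$ be self-adjoint operators with spectra in $[0,1]$ and with trace class difference. By \cite{Y}, Theorems 8.2.1 and 8.3.3, there is a real function $\eta=\eta(\cdot\,;B_1,B_0)$ on $(0,1)$ with $\|\eta\|_{L^1}\leq\|B_1-B_0\|_1$ such that
\begin{align}
&\Tr[\,f(B_1)-f(B_0)\,]=\int_0^1f'(x)\eta(x)\,dx&&(f\in C^\infty(\R)),\label{krein1}\\
&\det\big(I+(B_1-B_0)(B_0-w)^{-1}\big)=\exp\int_0^1\frac{\eta(x)}{x-w}\,dx&&(w\in\C\setminus[0,1]).\label{krein2}
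\end{align}

\medskip

\noindent{\em The constraints.} Put $A:=(1+H)^{-1}$. Let $W^s$ be the Sobolev space on $\R^2$ with norm $\|A^{-s/2}u\|_{\Hs}$. The pairing $\langle\cdot,\cdot\rangle$ between $W^{1}$ and $W^{-1}$ extends the inner product of $\Hs$ and is linear in the first factor. The form domain of $H_Y$ is the closure $W^1_0(Y)$ of $C_c^\infty(Y)$ in $W^1$. By the definition of support, its annihilator is
\[
\X:=\{\,\nu\in W^{-1}:\ \mathrm{supp}\,\nu\subseteq K\,\}.
\]
For $\nu\in\X$, the symbol $\|\nu\|$ means the $W^{-1}$ norm. Fix a real function $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $K$. The Fourier transform $\widehat\nu(p):=\nu(\chi e^{-ip\cdot x})$ is entire on $\C^2$. Estimating the $W^1$ norm of the test function gives
\begin{equation}\label{ft}
|\widehat\nu(p)|\leq c\,(1+|p|)\,e^{c|\im p|}\|\nu\|,
\qquad
|\widehat\nu(p)-\widehat\nu(0)|\leq c\,|p|\,\|\nu\|\quad\text{if }|p|\leq1.
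\end{equation}

For a closed subspace $\V\subseteq\X$, let $P_\V$ be the orthogonal projection in $\Hs$ onto $A^{1/2}\V$, and put
\[
A_\V:=A-A^{1/2}P_\V A^{1/2}.
\]
Then $0\leq A_\V\leq I$. Fix an increasing sequence of finite-dimensional subspaces $\V_n$ whose union is dense in $\X$.

\begin{lemma}\label{lem_conv}
It holds that
\begin{itemize}
\item[{\it (i)}] $A_\X=J(1+H_Y)^{-1}J^*$;
\item[{\it (ii)}] $\|A_{\V_n}^2-A_\X^2\|_1\to0$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
Write $P:=P_\X$ and $P_n:=P_{\V_n}$.

{\it (i)} For $f\in\Hs$, the function $J(1+H_Y)^{-1}J^*f$ is the $W^1$-orthogonal projection of $Af$ onto $W^1_0(Y)$. The unitary map $A^{-1/2}:W^1\to\Hs$ carries $W^1_0(Y)$ onto the orthogonal complement of $A^{1/2}\X$. Hence this projection is $A^{1/2}(I-P)A^{-1/2}Af=A_\X f$.

{\it (ii)} Choose an open square $\Sigma$ containing $\mathrm{supp}\,\chi$, and let $\Lambda$ be the lattice of frequencies of Fourier series on $\Sigma$. For $\nu\in\X$,
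\[
\nu=|\Sigma|^{-1}\sum_{p\in\Lambda}\widehat\nu(p)\,\chi e^{ip\cdot x}
\]
in the sense of distributions. Also $\|A^2(\chi e^{ip\cdot x})\|_\Hs\leq c(1+|p|)^{-4}$. By (\ref{ft}), $A^2:\X\to\Hs$ is therefore a sum of rank-one operators with summable norms $O((1+|p|)^{-3})$. So $A^{3/2}P=A^2(A^{-1/2}P)$ is trace class. The projections $Q_n:=P-P_n$ tend strongly to $0$, and hence
\[
\varepsilon_n:=\|A^{3/2}Q_n\|_1=\|(A^{3/2}P)Q_n\|_1\to0 .
\]
Put $D_n:=A^{1/2}P_nA^{1/2}$ and $D:=A^{1/2}PA^{1/2}$. Then $\|A(D-D_n)\|_1\leq\varepsilon_n$ and
\[
\|D-D_n\|_2^2=\|Q_nAQ_n\|_2^2\leq\Tr[\,Q_nA^2Q_n\,]\leq\varepsilon_n .
\]
As $D_n$ has finite rank, $D$ is Hilbert--Schmidt and $D_n^2\to D^2$ in trace norm. The claim follows from $A_{\V_n}^2=A^2-AD_n-(AD_n)^*+D_n^2$ and the same identity for $A_\X^2$.
\qed

\medskip

For finite-dimensional $\V$, define $\xi_\V(\lambda):=-\eta((1+\lambda)^{-1};A_\V,A)$ for $\lambda>0$.

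\begin{lemma}\label{lem_L1}
We have $\xi_{\V_n}\to\xi$ in $L^1((0,\infty);(1+\lambda)^{-3}d\lambda)$.
\end{lemma}

\noindent{\em Proof.}
Put $\rho_n(\lambda):=-\eta((1+\lambda)^{-2};A_\X^2,A_{\V_n}^2)$. Let $f_t(x):=e^{t-t/x}$ for $x>0$ and $f_t(x):=0$ otherwise. On $[0,\infty)$, $f_t$ is a smooth function of $x$ and also of $x^2$. Moreover $f_t(A)=e^{-tH}$ and, by Lemma \ref{lem_conv} {\it (i)}, $f_t(A_\X)=Je^{-tH_Y}J^*$. Two applications of (\ref{krein1}) give
\begin{align*}
\Tr[\,e^{-tH}-f_t(A_{\V_n})\,]&=t\int_0^\infty e^{-t\lambda}\xi_{\V_n}(\lambda)\,d\lambda,\\
\Tr[\,f_t(A_{\V_n})-Je^{-tH_Y}J^*\,]&=t\int_0^\infty e^{-t\lambda}\rho_n(\lambda)\,d\lambda .
\end{align*}
Adding and comparing with (\ref{heat}), we find $\xi-\xi_{\V_n}=\rho_n$ a.e. Finally,
\[
\int_0^\infty|\rho_n(\lambda)|\,\frac{2\,d\lambda}{(1+\lambda)^{3}}\leq\|A_{\V_n}^2-A_\X^2\|_1\to0 .
\]
\qed

\medskip

\noindent{\em The determinant.} For $z\in\C\setminus[0,\infty)$, define a sesquilinear form on $\X$ by
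\[
F_z(\nu,\nu'):=4\pi\langle(H-z)^{-1}\nu,\nu'\rangle .
\]

\begin{lemma}\label{lem_det}
Let $\nu_0,\dots,\nu_n$ be a basis of $\V\subseteq\X$, and let $M(z)$ be the matrix $[F_z(\nu_j,\nu_k)]$. Then $\det M(z)$ has a continuous argument $\theta(z)$ on $\C\setminus[0,\infty)$ which vanishes on $(-\infty,0)$, and
\[
\lim_{y\downarrow0}\theta(\lambda+iy)=\pi\,\xi_\V(\lambda)\qquad\text{for a.e. }\lambda>0 .
\]
\end{lemma}

\noindent{\em Proof.}
Let $z\neq-1$ and $w:=(1+z)^{-1}$. Then $I-A(A-w)^{-1}=(1+H)(H-z)^{-1}$. By the identity $\det(I+B_1B_2)=\det(I+B_2B_1)$, the left-hand side of (\ref{krein2}) for the pair $A_\V,A$ equals
\[
\det\big(I-P_\V A(A-w)^{-1}P_\V\big)
=\det\Big(P_\V(1+H)(H-z)^{-1}\big|_{A^{1/2}\V}\Big)
=\frac{\det M(z)}{\det M(-1)} .
\]
The last step uses the basis $A^{1/2}\nu_j$, whose Gram matrix is $M(-1)/4\pi$. Substituting $x=(1+s)^{-1}$ on the right-hand side of (\ref{krein2}), we obtain
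\[
\det M(z)=\det M(-1)\,\exp\int_0^\infty\Big(\frac1{s-z}-\frac1{s+1}\Big)\xi_\V(s)\,ds .
\]
Since $\det M(-1)>0$, we may take $\theta(z)$ to be the imaginary part of the exponent. For $\im z>0$ this is $\pi$ times the Poisson integral of $\xi_\V$, which converges to $\xi_\V$ a.e.
\qed

\section{Logarithmic potentials and the energy form}

\noindent For $\nu,\nu'\in\X$ and $z=\zeta^2\in\C$, set
\[
m_z(\nu,\nu'):=\frac1{2\pi}\int_{S^1}\widehat\nu(\zeta\omega)\,\overline{\widehat{\nu'}(\bar\zeta\omega)}\,d\omega .
\]
The integral is even and entire in $\zeta$, so $m_z$ is entire in $z$. The form $m_z$ is Hermitian for real $z$ and non-negative for $z\geq0$, and $m_0(\nu,\nu')=\widehat\nu(0)\overline{\widehat{\nu'}(0)}$. Bounds on forms will refer to their norms on $\X\times\X$. By (\ref{ft}), $\|m_z\|\leq c$ for $|z|\leq2$. Plancherel's theorem in polar coordinates gives
\begin{equation}\label{stieltjes}
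F_z(\nu,\nu')=\int_0^\infty\frac{m_s(\nu,\nu')}{s-z}\,ds .
\end{equation}

Let $\Omega_\delta:=\{z\in\C:\ 0<|z|<\delta,\ \im z\geq0\}$. On this set $\log(-z)$ denotes the branch that is real for $z<0$. Thus $\log(-\lambda)=\log\lambda-i\pi$ for $\lambda>0$.

\begin{lemma}\label{lem_F}
The form $F_z$ extends continuously to $\Omega_{1/4}$, and there are bounded Hermitian forms $E_\lambda$ $(0\leq\lambda<1/4)$ such that
\begin{itemize}
\item[{\it (i)}] $F_\lambda=(E_\lambda-m_\lambda\log\lambda)+i\pi m_\lambda$ for $0<\lambda<1/4$;
\item[{\it (ii)}] $\|F_z+m_0\log(-z)-E_0\|\leq c\,|z|\log(1/|z|)$ for $z\in\Omega_{1/4}$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
By (\ref{stieltjes}), $F_z=-m_z\log(-z)+E_z$ with
\[
E_z:=m_z\log(1-z)+\int_0^1\frac{m_s-m_z}{s-z}\,ds+\int_1^\infty\frac{m_s}{s-z}\,ds .
\]
This form is holomorphic in $|z|<1$ and Hermitian for real $z$, which gives the extension and {\it (i)}.

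We claim that $\|E_z\|\leq c$ for $|z|\leq1/2$. For the first two terms, use the bound on $m_z$ and Cauchy's estimate for its derivative. For the third, use $|s-z|\geq(1+s)/4$, the Cauchy--Schwarz inequality and the identity $\int_0^\infty m_s(\nu,\nu)(1+s)^{-1}ds=4\pi\|\nu\|^2$. Cauchy's estimate now gives $\|m_z-m_0\|+\|E_z-E_0\|\leq c|z|$ for $|z|\leq1/4$, and {\it (ii)} follows.
\qed

\medskip

We use three standard facts. Here ``q.e.'' means outside a polar set; the polar sets are the sets of zero $W^1$-capacity. Let $g^\lambda$ be the convolution kernel of $(H+\lambda)^{-1}$.
\begin{itemize}
\item[(a)] The equilibrium measure $\mu$ of a nonpolar compact set $K$ is a probability measure on $K$ such that $k*\mu\leq R(K)$ everywhere and $k*\mu=R(K)$ q.e.\ on $K$ (Frostman's theorem; \cite{R}, Theorem 3.3.4).
\item[(b)] If a finite positive measure $\mu$ satisfies $\int g^1*\mu\,d\mu<\infty$, then $\mu\in W^{-1}$, and $g^1*\mu$ is a quasi-continuous element of $W^1$ (\cite{AH}, Section 2.3 and Proposition 6.1.2).
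\item[(c)] A quasi-continuous element of $W^1$ that vanishes q.e.\ on $K$ belongs to $W^1_0(Y)$ (\cite{AH}, Theorem 9.1.3).
\end{itemize}
From now on $\mu$ is the equilibrium measure of $K$, and $\X_0:=\{\nu\in\X:\ \widehat\nu(0)=0\}$.

\begin{lemma}\label{lem_E}
It holds that
\begin{itemize}
\item[{\it (i)}] $E_0(\nu,\nu)\geq4\pi\|\nu\|^2$ for $\nu\in\X_0$;
\item[{\it (ii)}] $\mu\in\X$, and $E_0(\mu,\nu)=-\kappa\,\overline{\widehat\nu(0)}$ for all $\nu\in\X$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
{\it (i)} By Lemma \ref{lem_F} {\it (ii)} and (\ref{stieltjes}),
\[
E_0(\nu,\nu)=\lim_{\lambda\downarrow0}F_{-\lambda}(\nu,\nu)\geq F_{-1}(\nu,\nu)=4\pi\|\nu\|^2 .
\]

{\it (ii)} We have $4\pi g^\lambda(x)=2\,\mathrm{K}_0(\lambda^{1/2}|x|)$, where $\mathrm{K}_0$ is the modified Bessel function. Its series (\cite{AS}, 9.6.13) shows that
\[
4\pi g^\lambda(x)=-\log\lambda+\log4-2\gamma+4\pi k(x)+r(\lambda^{1/2}x)
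\]
for a function $r\in C^1(\R^2)$ with $r(0)=0$. Therefore
\begin{equation}\label{potential}
4\pi\,g^\lambda*\mu=-\log\lambda-\kappa+4\pi\{k*\mu-R(K)\}+r_\lambda,
\end{equation}
where $r_\lambda\in C^1(\R^2)$ and $\chi r_\lambda\to0$ in $W^1$ as $\lambda\downarrow0$.

Take $\lambda=1$ in (\ref{potential}). By (a), $g^1*\mu$ is bounded on $K$. By (b), $\mu\in\X$ and $\chi\{k*\mu-R(K)\}$ is a quasi-continuous element of $W^1$. By (a) and (c), this function lies in $W^1_0(Y)$, so it is annihilated by every $\nu\in\X$. Now multiply (\ref{potential}) by $\chi$ and pair with $\nu$. This gives
\[
F_{-\lambda}(\mu,\nu)=(-\log\lambda-\kappa)\,\overline{\widehat\nu(0)}+o(1)\qquad(\lambda\downarrow0).
\]
Since $\widehat\mu(0)=1$, comparison with Lemma \ref{lem_F} {\it (ii)} finishes the proof.
\qed

\section{Low-energy behaviour of the spectral shift function}

\begin{proposition}\label{prop_main}
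There are $c,\delta>0$, depending only on $K$, such that for every finite-dimensional subspace $\V\subseteq\X$ containing $\mu$,
\[
\left|\,\xi_\V(\lambda)-\frac1\pi\arctan\frac{\pi}{-\log\lambda-\kappa}\,\right|\leq c\,\lambda
\qquad\text{for a.e. }\lambda\in(0,\delta).
\]
\end{proposition}

\noindent{\em Proof.}
By Lemma \ref{lem_E} {\it (i)}, $E_0$ is an inner product on $\X_0$. Let $\nu_1,\dots,\nu_n$ be an $E_0$-orthonormal basis of $\V\cap\X_0$, and put $\nu_0:=\mu$. Together these form a basis of $\V$, and
\[
\Big\|\sum_{j=0}^na_j\nu_j\Big\|\leq|a_0|\,\|\mu\|+(4\pi)^{-1/2}\Big(\sum_{j=1}^n|a_j|^2\Big)^{1/2}\leq c\,|a|\qquad(a\in\C^{n+1}).
\]
So the matrix of any bounded form on $\X$ has operator norm at most $c$ times the norm of the form, whatever the value of $n$. By Lemma \ref{lem_E} {\it (ii)}, the matrix of $-m_0\log(-z)+E_0$ is $\mathrm{diag}(-\log(-z)-\kappa,1,\dots,1)$.

Write $M(z)=S+iT$ with $S$ and $T$ Hermitian, and put
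\[
L:=-\log|z|-\kappa,\qquad S_0:=\mathrm{diag}(L,1,\dots,1).
\]
By Lemma \ref{lem_F} {\it (ii)}, we can choose $\delta\leq1/4$, independent of $\V$, so that on $\Omega_\delta$ we have $L\geq1$ and $\|S-S_0\|\leq\varepsilon:=c|z|L\leq1/2$. Since $S_0\geq I$,
\begin{equation}\label{sandwich}
(1-\varepsilon)S_0\leq S\leq(1+\varepsilon)S_0 .
\end{equation}

In particular $S$ is positive definite. Let $\beta_0\geq\dots\geq\beta_n$ be the eigenvalues of the Hermitian matrix $S^{-1/2}TS^{-1/2}$. Then
\[
\det M(z)=\det S\,\prod_{j=0}^n(1+i\beta_j),
\]
so $\sum_j\arctan\beta_j$ is a continuous argument of $\det M(z)$ on $\Omega_\delta$. It vanishes for $z<0$, where $T=0$. It therefore coincides with the argument $\theta$ of Lemma \ref{lem_det} on the connected set $\Omega_\delta\setminus(0,\delta)$. Hence
\begin{equation}\label{sum_arctan}
\pi\,\xi_\V(\lambda)=\sum_{j=0}^n\arctan\beta_j(\lambda)\qquad\text{for a.e. }\lambda\in(0,\delta).
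\end{equation}

Now let $z=\lambda\in(0,\delta)$. By Lemma \ref{lem_F} {\it (i)}, $T=\pi[m_\lambda(\nu_j,\nu_k)]\geq0$. Thus every $\beta_j$ is non-negative, and $|T_{00}-\pi|\leq c\lambda$. For $|p|\leq1$, the functional $\nu\mapsto\widehat\nu(p)$ has norm at most $c|p|$ on $(\X_0,E_0)$, by (\ref{ft}) and Lemma \ref{lem_E} {\it (i)}. Bessel's inequality gives $\sum_{j\geq1}|\widehat{\nu_j}(p)|^2\leq c|p|^2$. Averaging over the circle $|p|=\lambda^{1/2}$ yields
\[
\sum_{j=1}^nT_{jj}\leq c\,\lambda .
\]
We combine these bounds with (\ref{sandwich}), noting that $\varepsilon/L=c\lambda$. The Rayleigh quotient at the first basis vector gives
\[
\beta_0\geq\frac{T_{00}}{S_{00}}\geq\frac{T_{00}}{(1+\varepsilon)L}\geq\frac\pi L-c\lambda,
\]
while
\[
\sum_{j=0}^n\beta_j=\Tr[S^{-1}T]\leq\frac{\Tr[S_0^{-1}T]}{1-\varepsilon}
=\frac1{1-\varepsilon}\Big\{\frac{T_{00}}{L}+\sum_{j=1}^nT_{jj}\Big\}\leq\frac\pi L+c\lambda .
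\]
It follows that $|\beta_0-\pi/L|\leq c\lambda$ and $0\leq\sum_{j\geq1}\beta_j\leq c\lambda$. Insert these bounds in (\ref{sum_arctan}) and use that $\arctan$ is $1$-Lipschitz.
\qed

\medskip

\noindent{\em Proof of (\ref{arctan}).}
Choose the spaces $\V_n$ of Section 2 so that each contains $\mu$. By Lemma \ref{lem_L1}, a subsequence of $\xi_{\V_n}$ converges to $\xi$ a.e. The bound in Proposition \ref{prop_main} does not depend on $n$, so it passes to the limit.
\qed

\section{The coefficients in the expansion}

\noindent For $L\in\R$, put $\Phi(L):=\pi^{-1}\arg(L+i\pi)\in(0,1)$. For $L>0$ this equals $\pi^{-1}\arctan(\pi/L)$. Define the polynomials
\[
q_j(y):=\frac{\im(y+i\pi)^j}{\pi j},
\qquad\text{so that}\qquad
q_1(y)=1,\quad q_2(y)=y,\quad q_3(y)=y^2-\frac{\pi^2}3 .
\]

\begin{lemma}\label{lem_taylor}
For each $l\in\mathbb{N}$ there is a constant $c_l$ such that
\[
\Big|\,\Phi(\tau-y)-\sum_{j=1}^lq_j(y)\tau^{-j}\,\Big|\leq c_l\,|y+i\pi|^{l+1}\tau^{-l-1}
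\qquad(\tau>0,\ y\in\R).
\]
\end{lemma}

\noindent{\em Proof.}
With $\zeta:=(y+i\pi)/\tau$, we have $\pi\Phi(\tau-y)=-\im\log(1-\zeta)$ and $\pi q_j(y)\tau^{-j}=\im\zeta^j/j$. If $|\zeta|\leq1/2$, use the Taylor series of the logarithm. If $|\zeta|>1/2$, each term on the left is separately bounded by a multiple of $|\zeta|^{l+1}$.
\qed

\medskip

\noindent{\em Proof of Theorem \ref{thm_xi}.}
By (\ref{arctan}), $\xi(\lambda)=\Phi(-\log\lambda-\kappa)+O(\lambda)$. Lemma \ref{lem_taylor} with $\tau=-\log\lambda$ and $y=\kappa$ gives the expansion, with $\xi_0^{-j}=q_j(\kappa)$.
\qed

\section{Large-time behaviour of the pinned Wiener sausage}

\noindent{\em Proof of Theorem \ref{thm_gamma}.}
We begin with the well-known identity
\begin{equation}\label{sausage}
\gamma(t)=4\pi t\,\Tr[\,e^{-tH}-Je^{-tH_Y}J^*\,].
\end{equation}
To see it, recall that the free and killed transition densities differ at $(x,x)$ by $(4\pi t)^{-1}\mathbb{P}(x+\omega\text{ meets }K)$. For a disc $B$, the operators $1_Be^{-tH}1_B$ and $1_BJe^{-tH_Y}J^*1_B$ have traces equal to the integrals over $B$ of the diagonals of these densities. This follows from the Chapman--Kolmogorov equation at time $t/2$. Let $B$ increase to $\R^2$. Since $-\omega$ and $\omega$ have the same law, Fubini's theorem gives (\ref{sausage}).

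Next, replace $\xi(\lambda)$ by $\Phi(-\log\lambda-\kappa)$ in (\ref{heat}). By (\ref{arctan}), the resulting error from $(0,\delta)$ is at most $c/t$. The error from $(\delta,\infty)$ is exponentially small in $t$, because $\xi\in L^1(e^{-\lambda}d\lambda)$ and $\Phi$ is bounded. Substituting $u=t\lambda$, we obtain
\begin{equation}\label{gamma_int}
\gamma(t)=4\pi t\int_0^\infty e^{-u}\,\Phi(\log t-\kappa-\log u)\,du+O(1).
\end{equation}
As $\Phi'(L)=-(L^2+\pi^2)^{-1}$, an integration by parts shows that the integral equals $N(e^{-\kappa}t)$.

Finally, apply Lemma \ref{lem_taylor} in (\ref{gamma_int}) with $\tau=\log t$ and $y=\kappa+\log u$. Every power of $|\log u|$ is integrable against $e^{-u}du$, so the stated expansion holds with
\[
\gamma_0^{-j}=4\pi\int_0^\infty e^{-u}q_j(\kappa+\log u)\,du .
\]
Under the probability measure $e^{-u}du$, the variable $\log u$ has mean $\Gamma'(1)=-\gamma$ and variance $\Gamma''(1)-\gamma^2=\pi^2/6$. Hence
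\[
\gamma_0^{-1}=4\pi,\qquad
\gamma_0^{-2}=4\pi(\kappa-\gamma),\qquad
\gamma_0^{-3}=4\pi\Big\{(\kappa-\gamma)^2+\frac{\pi^2}6-\frac{\pi^2}3\Big\}.
\]
Since $\kappa-\gamma=C(K)+\gamma-\log4$, these are {\it (i)}--{\it (iii)}.
\qed

\end{document}
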